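\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand\e{\mathrm{e}}
\newcommand\dd{\mathrm{d}}
\newcommand\bfR{\mathbb{R}}
\newcommand\vp{\varphi}
\newcommand\vep{\varepsilon}
\newcommand\LL{\mathscr{L}}

\begin{document}

\title{Non-Abelian Domain Wall Solitons\\ by a Fixed-Point Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The BPS domain walls of the electroweak theory and of the $U(2)$ Yang--Mills--Higgs theory are governed by systems of Liouville type on the real line. Cao, Chen, and Yang constructed four-parameter families of solutions of both systems by variational methods in a weighted Sobolev space. In this paper we obtain each of their two existence theorems from one application of Schauder's theorem to a set of Lipschitz functions. No energy functional or functional inequality is needed. In the electroweak case, a short additional argument gives a necessary and sufficient condition on the parameters.
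\end{abstract}

\section{Introduction}

A domain wall is a field configuration that varies in a single spatial direction and separates two phases of a system. In a gauge theory at the critical coupling of Bogomol'nyi \cite{B} and Prasad--Sommerfield \cite{PS}, its profile obeys first-order equations, known as the BPS equations. Eliminating the gauge potentials leaves ordinary differential equations with exponential nonlinearities. A single equation of this kind can be treated by quadrature or by shooting \cite{CCY,CY,CC}. Non-Abelian theories lead to coupled systems, for which existence is harder to decide.

Cao, Chen, and Yang \cite{CCY} proved existence theorems for two such systems. One comes from the $U(2)$ model of Bolognesi {\em et al} \cite{Bol}. The other, which is the subject of their main existence theorem, comes from the electroweak equations of Ambj{\o}rn and Olesen \cite{AO1,AO2}. Their proofs introduce a weighted Sobolev space and establish in it a Trudinger--Moser inequality, a Poincar\'e inequality, and a compact embedding. The $U(2)$ system is then solved by direct minimization, after \cite{LY}. The electroweak functional is unbounded from below, so it is treated under two constraints, after \cite{SY}, and the Lagrange multipliers are identified afterwards. We know of no other proofs of these theorems. The present work gives shorter ones, which use nothing from \cite{CCY} except the formulation of the problems.

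First, we prove a fixed-point lemma for systems with an arbitrary coefficient matrix. It rests on one observation: if the integrals of the nonlinear terms are prescribed, then one integration of the equations bounds the derivatives of the unknowns, apart from an explicit linear term. The Arzel\`a--Ascoli theorem then supplies the compactness. The $U(2)$ theorem follows at once. This is done in Sections 2 and 3.

Next, we turn to the electroweak system, in which only the Higgs field has a built-in Gaussian factor. We show that the concentration of the Higgs field forces the $W$ field to decay, so that the same lemma applies. This proves the main theorem of \cite{CCY} and occupies Sections 4 and 5. Section 6, which is not needed for that proof, finds the exact range of the parameters. Section 7 contains our conclusions.

Normalizing an exponential nonlinearity and applying Schauder's theorem is a standard device for mean field and Poisson--Boltzmann equations. See \cite{DHMS,BIMS} for examples on bounded domains. Accumulated masses are likewise familiar variables in the study of chemotaxis \cite{JL}. What we add is the choice of invariant sets on the whole line and the estimates for the $W$ field.

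\section{Domain walls in the $U(2)$ gauge field theory}

In the $U(2)$ model \cite{Bol,CCY}, the diagonal entries $q_1,q_2>0$ of the Higgs field satisfy
\begin{equation}\label{U2}
\begin{split}
(\ln q_1)''&=\frac{e^2}4\left((1+\gamma)q_1^2+(1-\gamma)q_2^2-2\xi\right),\\
(\ln q_2)''&=\frac{e^2}4\left((1-\gamma)q_1^2+(1+\gamma)q_2^2-2\xi\right),
\end{split}
\end{equation}
on $\bfR$, where $e,\gamma,\xi>0$ are coupling parameters. We look for solutions such that, for $i=1,2$,
\begin{equation}\label{U2asy}
\ln q_i^2=
\begin{cases}
-\frac12e^2\xi x^2+\alpha_ix+\mathrm{O}(1),&x\to\infty,\\[1mm]
-\frac12e^2\xi x^2-\beta_ix+\mathrm{O}(1),&x\to-\infty.
\end{cases}
\end{equation}
In particular, $q_1$ and $q_2$ vanish at infinity. The following is Theorem 4.1 of \cite{CCY}, with the decay estimates stated in two-sided form.

\begin{theorem}\label{thU}
Let $\alpha_1,\alpha_2,\beta_1,\beta_2\in\bfR$. The system \eqref{U2} has a solution satisfying \eqref{U2asy} if and only if both numbers
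\begin{equation}\label{U2m}
\begin{split}
m_1&=\frac{(1+\gamma)(\alpha_1+\beta_1)+(\gamma-1)(\alpha_2+\beta_2)}{2e^2\gamma},\\
m_2&=\frac{(\gamma-1)(\alpha_1+\beta_1)+(1+\gamma)(\alpha_2+\beta_2)}{2e^2\gamma}
\end{split}
\end{equation}
are positive. The solution is unique, and $\int_\bfR q_i^2\,\dd x=m_i$. It is also the only solution that has these integrals and satisfies \eqref{U2asy} merely as an upper bound.
\end{theorem}

\section{Proof of existence by a fixed-point method}

Both models are special cases of the system
\begin{equation}\label{sys}
u_i''=\sum_{j=1}^2a_{ij}\e^{u_j}-c_i,\quad x\in\bfR,\quad i=1,2,
\end{equation}
where $A=(a_{ij})$ is a real matrix and $c_1,c_2\ge0$.

Consider first any solution for which $\e^{u_1}$ and $\e^{u_2}$ decay at least exponentially at both ends. Put $F_j(x)=\int_{-\infty}^x\e^{u_j}$ and call $m_j=F_j(\infty)$ the masses. One integration gives
\begin{equation}\label{first}
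u_i'=s_i^--c_ix+\sum_ja_{ij}F_j
\end{equation}
for some constants $s_i^-$. Since $F_j$ is integrable near $-\infty$ and $m_j-F_j$ is integrable near $\infty$, a second integration gives
\begin{equation}\label{asy}
u_i=-\tfrac12c_ix^2+s_i^\pm x+\mathrm{O}(1)\quad\text{as }x\to\pm\infty,
\qquad\text{where } s^+=s^-+Am.
\end{equation}

We now reverse this process. Prescribe $m_1,m_2>0$ and $s_1^-,s_2^-\in\bfR$, and set
\[
L=\max_i\Big(|s_i^-|+\sum_j|a_{ij}|m_j\Big).
\]
Let $\LL$ be the set of pairs $v=(v_1,v_2)$ of functions on $\bfR$ that vanish at $0$ and are Lipschitz with constant $L$. We view $\LL$ as a convex subset of the Banach space of continuous pairs with finite norm $\sup_x|v(x)|/(1+x^2)$. Since $|v_i(x)|\le L|x|$, the Arzel\`a--Ascoli theorem shows that $\LL$ is compact and that convergence in $\LL$ is the same as pointwise convergence.

For $v\in\LL$, provided that the denominators are finite, define
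\begin{gather}
\rho_i(x)=\frac{m_i\,\e^{v_i(x)-c_ix^2/2}}{\int_\bfR\e^{v_i(y)-c_iy^2/2}\,\dd y},\qquad
F_i(x)=\int_{-\infty}^x\rho_i(y)\,\dd y,\label{rho}\\
(Tv)_i(x)=\int_0^x\Big(s_i^-+\sum_ja_{ij}F_j(y)\Big)\dd y.\label{T}
\end{gather}
Because $0\le F_j\le m_j$, we always have $Tv\in\LL$.

We use Schauder's theorem in its basic form \cite[Theorem 11.1]{GT}: a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.

\begin{lemma}\label{fix}
Let $K\subset\LL$ be nonempty, closed, and convex. Suppose that, for some $C,\delta>0$,
\begin{equation}\label{dom}
v_i(x)-\tfrac12c_ix^2\le C-\delta|x|,\quad v\in K,\quad x\in\bfR,\quad i=1,2,
\end{equation}
and that $T(K)\subset K$. Then $T$ has a fixed point in $K$. The corresponding functions $u_i=\ln\rho_i$ solve \eqref{sys}, have masses $m_i$, and satisfy \eqref{asy} with the prescribed $s^-$.
\end{lemma}

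\begin{proof}
Let $v^{(n)}\to v$ in $K$. By \eqref{dom} and dominated convergence, the associated functions $F_j$ converge pointwise. They are bounded by $m_j$, so $Tv^{(n)}\to Tv$ pointwise. Thus $T$ is continuous on the compact convex set $K$ and has a fixed point $v$. By \eqref{rho} and \eqref{T}, the functions $u_i=\ln\rho_i$ satisfy \eqref{first} with $F_j'=\e^{u_j}$ and $F_j(\infty)=m_j$. Differentiating gives \eqref{sys}. Finally, $\e^{u_i}$ decays exponentially by \eqref{dom}, so \eqref{asy} holds.
\end{proof}

For an index $i$ with $c_i>0$, the bound \eqref{dom} holds on all of $\LL$, with any $\delta>0$ and a suitable $C$. Hence, if $c_1,c_2>0$, we may simply take $K=\LL$.

\begin{proof}[Proof of Theorem \ref{thU}]
With $u_i=\ln q_i^2$, the system \eqref{U2} becomes \eqref{sys} with
\[
A=\frac{e^2}2\begin{pmatrix}1+\gamma&1-\gamma\\1-\gamma&1+\gamma\end{pmatrix},\qquad c_1=c_2=e^2\xi.
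\]
The matrix $A$ is symmetric, with positive eigenvalues $e^2$ and $e^2\gamma$, and \eqref{U2m} says that $Am=\alpha+\beta$. If $m_1,m_2>0$, Lemma \ref{fix} with $K=\LL$ and $s^-=-\beta$ gives a solution with $s^+=\alpha$, as required. Conversely, \eqref{asy} shows that the masses of any solution satisfying \eqref{U2asy} are given by \eqref{U2m}. These numbers must therefore be positive.

Let $u$ and $\tilde u$ be two solutions satisfying \eqref{U2asy}, and put $z=u-\tilde u$. The function $Q=z\cdot A^{-1}z$ is bounded on $\bfR$, and
\[
Q''=2z'\cdot A^{-1}z'+2\sum_i(u_i-\tilde u_i)(\e^{u_i}-\e^{\tilde u_i})\ge0.
\]
A bounded convex function on $\bfR$ is constant. So $Q''=0$, which forces $u=\tilde u$.

Lastly, suppose that a solution has the masses \eqref{U2m} and satisfies \eqref{U2asy} as an upper bound. Its slopes in \eqref{asy} obey $s_i^+\le\alpha_i$ and $s_i^-\ge-\beta_i$, while $s^+-s^-=\alpha+\beta$. Hence $s^+=\alpha$ and $s^-=-\beta$, and the uniqueness just proved applies.
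\end{proof}

\section{Electroweak domain walls and the main theorem}

Let $g,\vp_0>0$, and let $\theta\in(0,\frac\pi2)$ be the Weinberg angle. The one-dimensional reduction \cite{CCY} of the Ambj{\o}rn--Olesen equations is
\begin{equation}\label{EW}
\begin{aligned}
w'&=-g(P\sin\theta+Z\cos\theta)w,&\quad P'&=\frac{g\vp_0^2}{2\sin\theta}+2gw^2\sin\theta,\\
\vp'&=\frac g{2\cos\theta}Z\vp,& Z'&=\frac{g(\vp^2-\vp_0^2)}{2\cos\theta}+2gw^2\cos\theta.
\end{aligned}
\end{equation}
Here $w$ is the $W$ field, $\vp$ is the Higgs field, and $P,Z$ are the electromagnetic and neutral potentials. When $w,\vp>0$, the two equations on the left determine $P$ and $Z$. The two on the right are then equivalent to
\begin{equation}\label{EW2}
(\ln w)''=-\frac{g^2}2\vp^2-2g^2w^2,\qquad
(\ln\vp)''=\frac{g^2(\vp^2-\vp_0^2)}{4\cos^2\theta}+g^2w^2.
\end{equation}

Given $\alpha_1,\beta_1\in\bfR$ and $\alpha_2,\beta_2<0$, we write
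\begin{equation}\label{par}
\begin{gathered}
\lambda=\frac{g^2\vp_0^2}{2\cos^2\theta},\qquad \mu=\min\{|\alpha_2|,|\beta_2|\},\\
m_2=\frac{\alpha_1+\beta_1}{\tan^2\theta},\qquad m_1=|\alpha_2|+|\beta_2|-m_2.
\end{gathered}
\end{equation}
The three inequalities assumed in Theorem 6.1 of \cite{CCY} are, in order, $m_2>0$, $m_1>0$, and $m_1<\mu$. With two-sided decay estimates, that theorem reads as follows.

\begin{theorem}\label{thEW}
If $m_2>0$ and $0<m_1<\mu$, then \eqref{EW} has a solution $(w,\vp,P,Z)$, with $w,\vp>0$, that has the following properties.
\begin{enumerate}
\item[(i)] The fields $w$ and $\vp$ vanish at infinity at the exact rates
\begin{align*}
\ln w^2&=\begin{cases}-|\alpha_2|x+\mathrm{O}(1),&x\to\infty,\\ |\beta_2|x+\mathrm{O}(1),&x\to-\infty,\end{cases}\\
\ln\vp^2&=\begin{cases}-\frac12\lambda x^2+\frac12(\alpha_1+|\alpha_2|)x+\mathrm{O}(1),&x\to\infty,\\[1mm]
-\frac12\lambda x^2-\frac12(\beta_1+|\beta_2|)x+\mathrm{O}(1),&x\to-\infty.\end{cases}
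\end{align*}
\item[(ii)] Their total integrals are
\[
\int_\bfR w^2\,\dd x=\frac{m_1}{4g^2},\qquad\int_\bfR\vp^2\,\dd x=\frac{m_2}{g^2}.
\]
\end{enumerate}
\end{theorem}

We prove it in the next section.

\section{Construction of the electroweak solutions}

Put $\e^{u_1}=4g^2w^2$ and $\e^{u_2}=g^2\vp^2$. Then \eqref{EW2} becomes \eqref{sys} with
\[
A=\begin{pmatrix}-1&-1\\[1mm] \frac12&\frac1{2\cos^2\theta}\end{pmatrix},\qquad c_1=0,\quad c_2=\lambda.
\]
Prescribe the masses in \eqref{par} and the slopes $s_1^-=|\beta_2|$, $s_2^-=-\frac12(\beta_1+|\beta_2|)$. The vector $s^+=s^-+Am$ has components
\[
s_1^+=-|\alpha_2|,\qquad
s_2^+=s_2^-+\tfrac12(m_1+m_2)+\tfrac12m_2\tan^2\theta=\tfrac12(\alpha_1+|\alpha_2|).
\]
So the conclusions of Lemma \ref{fix} are precisely (i) and (ii), and we only have to find $K$.

For every $v\in\LL$,
\[
\rho_2(x)\le\frac{m_2\,\e^{L|x|-\lambda x^2/2}}{\int_\bfR\e^{-L|y|-\lambda y^2/2}\,\dd y}.
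\]
Hence, for each $\delta>0$, there is an $R>0$, independent of $v$, such that
\begin{equation}\label{tight}
F_2(-R)\le\delta,\qquad m_2-F_2(R)\le\delta.
\end{equation}
Take $\delta=\frac12(\mu-m_1)>0$ and define
\[
K=\{v\in\LL\,|\,v_1(x)\le(L+\delta)R-\delta|x|\text{ for all }x\in\bfR\}.
\]
This set is closed and convex. It contains $(-\delta|x|,0)$, since $\delta<|\beta_2|\le L$, and it satisfies \eqref{dom}, since $c_2>0$. For $v\in K$, we have
\begin{equation}\label{slope}
(Tv)_1'=|\beta_2|-F_1-F_2=-|\alpha_2|+(m_1-F_1)+(m_2-F_2).
\end{equation}
By \eqref{tight}, the first expression is at least $\mu-m_1-\delta=\delta$ for $x\le-R$, and the second is at most $-\delta$ for $x\ge R$. Since $(Tv)_1(x)\le L|x|$ on $[-R,R]$, it follows that $(Tv)_1(x)\le(L+\delta)R-\delta|x|$ everywhere. Thus $T(K)\subset K$, and Lemma \ref{fix} proves Theorem \ref{thEW}.\qed

\section{Exact range of the electroweak parameters}

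The estimate $F_1\le m_1$ used in \eqref{slope} loses a factor of two. Recovering this factor gives the optimal condition.

\begin{theorem}\label{thS}
Let $\alpha_2,\beta_2<0$. The system \eqref{EW} has a solution with $w,\vp>0$ satisfying (i) of Theorem \ref{thEW} if and only if $0<m_1<2\mu$, that is,
\begin{equation}\label{tri}
\big||\alpha_2|-|\beta_2|\big|<\frac{\alpha_1+\beta_1}{\tan^2\theta}<|\alpha_2|+|\beta_2|.
\end{equation}
Every such solution also satisfies (ii).
\end{theorem}

\begin{proof}
Suppose that a solution satisfying (i) exists. Since $\det A=-\frac12\tan^2\theta\ne0$, the relation $s^+=s^-+Am$ shows that its masses are the numbers in \eqref{par}. This gives (ii) and $m_1,m_2>0$. Multiplying $u_1'=|\beta_2|-F_1-F_2$ by $\e^{u_1}=F_1'$ and integrating over $\bfR$, we get
\[
|\beta_2|m_1-\tfrac12m_1^2=\int_\bfR F_2F_1'\,\dd x\in(0,m_1m_2).
\]
Hence $0<|\beta_2|-\frac12m_1<m_2$. As $m_1+m_2=|\alpha_2|+|\beta_2|$, this says that $m_1<2\mu$.

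Conversely, assume \eqref{tri}, so that $m_1,m_2>0$. Put $\delta=\frac12(\mu-\frac12m_1)>0$ and choose $R$ as in \eqref{tight}. Replace $c_1=0$ by $c_1=\vep>0$. This changes neither $\LL$ nor $R$, and Lemma \ref{fix} with $K=\LL$ gives a fixed point $v^\vep$. For $x\le-R$, the associated functions satisfy
\[
\rho_1'=(|\beta_2|-\vep x-F_1-F_2)\rho_1\ge(\mu-\delta-F_1)F_1'.
\]
Integrating from $-\infty$, we find
\[
\rho_1\ge(\mu-\delta-\tfrac12F_1)F_1\ge\delta F_1,\qquad x\le-R.
\]
With $S=R+2/\delta$, this yields $m_1\ge\int_{-S}^{-R}\rho_1\ge2F_1(-S)$. Therefore
\[
(v_1^\vep)'=|\beta_2|-F_1-F_2\ge\mu-\tfrac12m_1-\delta=\delta,\qquad x\le-S.
\]
By \eqref{slope}, reflection in $x$ interchanges $|\beta_2|$ with $|\alpha_2|$ and $F_j$ with $m_j-F_j$. The same argument thus gives $(v_1^\vep)'\le-\delta$ for $x\ge S$. Hence $v_1^\vep(x)\le(L+\delta)S-\delta|x|$, uniformly in $\vep$.

By compactness, $v^\vep\to v$ in $\LL$ along a sequence $\vep\to0$, and $v_1$ obeys the same bound. Dominated convergence in \eqref{rho} and \eqref{T} shows that $v$ is a fixed point of $T$ for $c_1=0$. Lemma \ref{fix} with $K=\{v\}$ gives the required solution.
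\end{proof}

The sufficiency of \eqref{tri} is also within reach of the variational method. Section 7 of \cite{CCY} applies the Trudinger--Moser inequality with twice the exponent that Lemma 5.1 of that paper provides. Keeping the smaller exponent would replace $\mu$ by $2\mu$ in the coercivity condition.

\section{Conclusions}

We have obtained both non-Abelian existence theorems of \cite{CCY} from the once-integrated equations, with Schauder's theorem as the only tool beyond elementary analysis.

\begin{enumerate}
\item[(i)] When both fields carry a Gaussian factor, the system \eqref{sys} is solvable for every coefficient matrix, all positive masses, and all slopes at $-\infty$. This covers the $U(2)$ model. Symmetry and positivity of its matrix are used only for uniqueness.

\item[(ii)] In the electroweak model, the uniform concentration of the Higgs field gives the $W$ field a uniform exponential bound. This one estimate replaces the constrained minimization.

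\item[(iii)] Electroweak solutions with the prescribed decay exist exactly when $|\alpha_2|$, $|\beta_2|$, and $(\alpha_1+\beta_1)/\tan^2\theta$ are the side lengths of a nondegenerate triangle.
\end{enumerate}

\end{document}
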